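\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\wind}{\operatorname{circ}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Semmes spaces and intersections]{Quasisymmetric non-parametrization of Semmes spaces by counting intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Pankka and Wu: if the circulation of a locally contractible defining sequence of finite type is large compared with its growth, then $\R^3/G$ has a Semmes metric for which every product $\R^3/G\times\R^m$ is a linearly locally contractible, Ahlfors regular Loewner space that is not quasisymmetric to $\R^{3+m}$.

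The obstruction is obtained by translating a polyhedral disk and a longitude at random and bounding the expected number of intersections by H\"older's inequality. It requires no modulus of surface families and no unknotting. The metric and its properties are also obtained directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An embedding $f$ between metric spaces is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if $|x-y|\le t|x-z|$ implies $|f(x)-f(y)|\le\eta(t)|f(x)-f(z)|$. \emph{Which metric conditions guarantee a quasisymmetric parametrization by a sphere or a Euclidean space?}

For circles the answer is due to Tukia and V\"ais\"al\"a \cite{TV}. Bonk and Kleiner \cite{BK} proved that \emph{an Ahlfors $2$-regular, linearly locally contractible $2$-sphere is quasisymmetric to $\bS^2$}. Semmes \cite{Se} showed that the analogous statement fails in dimension $3$, using the decomposition space of the Bing double. Heinonen and Wu \cite{HW} treated higher dimensions by means of the Whitehead continuum. See \cite{DPT} for a recent survey.

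\subsection{}
Pankka and Wu placed these examples in a general theory. Their main result is the following \cite[Theorem 1.3]{PW}; the terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\cX$ be a locally contractible defining sequence of finite type, with order of growth at most $\gamma$ and order of circulation at least $\omega$. If $\omega^3>\gamma^2$, then the decomposition space $\R^3/G$ has a Semmes metric such that, for every $m\ge0$, the product $\R^3/G\times\R^m$ is linearly locally contractible, Ahlfors $(3+m)$-regular and Loewner, and is not quasisymmetrically equivalent to $\R^{3+m}$.
\end{theorem}

The last assertion comes from an inequality valid for all Semmes metrics \cite[Theorem 13.1]{PW}.

\begin{theorem}\label{thm:general}
Let $\R^3/G$ carry a Semmes metric with scaling factor $\lambda$, and suppose that its defining sequence has order of growth at most $\gamma$ and order of circulation at least $\omega$. If $\R^3/G\times\R^m$ is quasisymmetrically equivalent to $\R^{3+m}$, then
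\begin{equation}\label{eq:main}
\lambda^m\omega^{\frac{3+m}2}\le\gamma .
\end{equation}
\end{theorem}

For the Bing double, a lemma of Freedman and Skora \cite{FS} allows the choice $\gamma=\omega=2$. This is how Question 11 of Heinonen and Semmes \cite{HS} is answered in \cite{PW}.

\subsection{}
In this article we prove both theorems without using any result of \cite{PW}.

The reason for \eqref{eq:main} is the following. Let $n=3+m$, and scale a handlebody $H$ of the sequence to unit size. If $H$ has $\nu$ descendants of size $r$, then their product with a unit cube consists of about $p=\nu r^{-m}$ pieces of size $r$. Under a quasisymmetric map into $\R^n$, the diameters $d_i$ of the images of the pieces satisfy $\sum d_i^n\lesssim1$. A random translate of a polyhedral disk meets the $i$th image with probability $\lesssim d_i^{n-2}$. So on average it meets $\lesssim p^{2/n}$ images, and this bounds the circulation.

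The proof in \cite{PW} makes the spanning disk flat by quantitative forms of Zeeman's unknotting theorem and Dehn's lemma. It then combines two estimates for the modulus of surface families with the quasi-invariance of that modulus. Here a single count replaces the three statements on modulus. The disks may be singular and are taken inside $H$ from the start, and by compactness finitely many of them serve all handlebodies. The homotopy extension property replaces the Edwards--Miller theorem \cite{EM} and the Penrose--Whitehead--Zeeman lemma. Beyond textbook material we quote one theorem, of Heinonen and Koskela, and only for the Loewner property.

\subsection{}
Several ingredients have precedents. The comparison of intersections with volume goes back to the length estimates of Semmes \cite{Se}. Its higher dimensional forms in \cite{HW,PW,PV} are expressed through modulus. Translates of a singular polyhedral disk, obtained by coning, are used in $\R^3$ by Pankka, Rajala and Wu \cite{PRW}. Packing the images of small cubes is a standard device for quasisymmetric maps; compare \cite{Ty}. The embedding in Section \ref{sec:semmes} retains from \cite[Section 6]{PW} the idea of coloring the tree of handlebodies, in the manner of Assouad \cite{As}. The homotopies in Section \ref{sec:dec} are of a kind familiar from the theory of cell-like maps \cite{Da}. The group theoretic argument in Section \ref{sec:cell}, which is needed only for Theorem \ref{thm:general}, is in the spirit of McMillan \cite{Mc}.

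\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants. They may depend on the fixed data (the sequence, its charts, the metric, $m$, $\eta$, and a reference meridian), but not on a particular handlebody or level. We write $N(E,r)$ for the open $r$-neighborhood of $E$, and $\cC(E)$ for the set of components of $E$. A \emph{disk} in a space is a continuous map of $\bB^2$ into it. A \emph{$(\mu,L)$-quasisimilarity} multiplies every distance by a factor in $[\mu/L,\mu L]$. A metric space is \emph{quasiconvex} if any two points $x,y$ are joined by a path of length at most $C|x-y|$. Compact connected polyhedra are quasiconvex, and their PL embeddings are bilipschitz.

\subsection{Defining sequences}
A \emph{defining sequence} $\cX=(X_k)_{k\ge0}$ consists of nonempty finite disjoint unions of PL cubes-with-handles in $\R^3$, with $X_{k+1}\subset\inter X_k$. Collapsing each component of $X_\infty=\bigcap_kX_k$ to a point gives the quotient map $\pi\colon\R^3\to Y=\R^3/G$. We write $\hat E=\pi(E)$, and identify $\R^3\setminus X_\infty$ with its image, which is open and dense in $Y$.

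A component $H$ of $X_k$ is a \emph{handlebody of level $k$}. Its \emph{children} are the components of $X_{k+1}\cap H$, its parent is denoted by $H^*$, and its \emph{block} is the connected manifold $H^\diff=H\setminus\inter X_{k+1}$. The sets $\hat H$ containing a given point of $\hat X_\infty$ form a neighborhood basis at that point.

The sequence is \emph{locally contractible} if the components of $X_{k+1}$ are contractible in $X_k$ for all $k$. We call it \emph{cell-like} if, more generally, for each $k$ there is $l>k$ such that the components of $X_l$ are contractible in $X_k$.

\subsection{Welding structures and metrics}
A \emph{condenser} $(A,B)$ is a cube-with-handles $A$ in a Euclidean space together with a finite disjoint union $B\subset\inter A$ of cubes-with-handles. A \emph{welding structure} assigns to each handlebody $H$ a condenser and a \emph{chart}, that is, a PL homeomorphism
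\[
\varphi_H\colon H^\diff\to A_H\setminus\inter B_H,\qquad\varphi_H(\partial H)=\partial A_H .
\]
The maps $\varphi_{H^*}\circ\varphi_H^{-1}|\partial A_H$ are its \emph{weldings}. The sequence has \emph{finite type} if it has a structure with finitely many condensers and weldings. We always fix such a structure.

The structure is \emph{rigid} if the weldings are translations, boundary surfaces of equal genus are translates of each other, and each condenser satisfies
\[
\partial A\subset\bB^3\times\{0\},\quad B\subset\bB^3\times\{1\},\quad A\setminus(\partial A\cup B)\subset\bB^3\times(0,1)\times\R^{p-4},
\]
where $\R^p\supset\R^4$ is the ambient space.

Let $0<\lambda<1$. An embedding $\theta$ of $Y$ into a Euclidean space is \emph{$\lambda$-modular} if it is the identity outside $X_0$ and, for some $L$, the map $\theta\circ\varphi_H^{-1}$ is a $(\lambda^k,L)$-quasisimilarity for all $k$ and all $H$ of level $k$. A \emph{Semmes metric} with scaling factor $\lambda$ is a metric bilipschitz equivalent to $|\theta(x)-\theta(y)|$, where $\theta$ is $\lambda$-modular for a rigid structure and has quasiconvex image. The space $Y\times\R^m$ carries the sum of this metric and the Euclidean one.

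The obstruction needs less. Call a metric on $Y$ \emph{$\lambda$-adapted} to the welding structure if it induces the quotient topology, is quasiconvex, and makes each $\varphi_H^{-1}$ a $(\lambda^k,L)$-quasisimilarity. Semmes metrics are adapted to their rigid structures.

\begin{lemma}\label{lem:metric}
In a $\lambda$-adapted metric the following hold for $H$ of level $k$.
\begin{enumerate}
\item[(i)] $c\lambda^k\le\diam\hat H\le C\lambda^k$.
\item[(ii)] If every path from $x$ to $y$ meets both $E$ and $F$, then $|x-y|\ge c\dist(E,F)$.
\item[(iii)] $\dist(\hat H',Y\setminus\hat H)\ge c\lambda^k$ for every child $H'$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A block of level $l$ has diameter comparable to $\lambda^l$. Each point of the dense subset $H\setminus X_\infty$ of $\hat H$ is reached by a chain of adjacent blocks of levels $k,k+1,\dots$. This gives (i). Quasiconvexity gives (ii), and (iii) is the case $E=\partial H'$, $F=\partial H$.
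\end{proof}

\subsection{Growth and circulation}
The \emph{order of growth} is the limit, as $r\to\infty$, of the largest number of children of a handlebody of level at least $r$. This sequence of integers is eventually constant. So if the order of growth is at most $\gamma<\infty$, then $\gamma\ge1$ and
\begin{equation}\label{eq:growth}
\#\cC(X_{k'}\cap H)\le C\gamma^{k'-k}\qquad\text{for }H\in\cC(X_k),\ k'\ge k .
\end{equation}

Let $X$ be a disjoint union of cubes-with-handles. A \emph{meridian} of $X$ is a simple PL loop on $\partial X$ that is contractible in $X$ but not in $\partial X$. A \emph{longitude} of $X$ is a finite union of PL loops in $X$ meeting every disk in $X$ that is bounded by a meridian. For a meridian $\alpha$ of $H$ and $X\subset\inter H$, the \emph{circulation} is
\[
\wind(X,\alpha,H)=\min_{\phi,\sigma}\#\phi^{-1}(\sigma),
\]
where $\phi$ ranges over the disks in $H$ bounded by $\alpha$, and $\sigma$ over the longitudes of $X$. In \cite{PW} the points of $\sigma\cap\phi(\bB^2)$ are counted instead. Counting with multiplicity can only increase the circulation, so our statements contain those of \cite{PW}.

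Meridians $\alpha$ of $H$ and $\alpha_0$ of $H_0$ are \emph{related} if $H$ and $H_0$ have the same condenser $(A,B)$ and $\varphi_H\circ\alpha$ is homotopic to $\varphi_{H_0}\circ\alpha_0$ in $\partial A$. The \emph{order of circulation is at least $\omega$} if there are $\alpha_0$ and $c>0$ such that
\begin{equation}\label{eq:circ}
\wind(X_{k'}\cap H,\alpha,H)\ge c\,\omega^{k'-k}
\end{equation}
for a sequence of choices of $H\in\cC(X_k)$, $k'>k$, and $\alpha$ related to $\alpha_0$, along which $k'-k\to\infty$. The value $\omega=\infty$ means that this holds for every finite $\omega$.

\section{Decomposition spaces}\label{sec:dec}

One construction serves both to lift disks from $Y$ to $\R^3$ and to contract subsets of $Y$.

\begin{lemma}\label{lem:collapse}
Suppose that $l>k$ and the components of $X_l$ are contractible in $X_k$. Then there is a homotopy $h^t\colon\R^3\to\R^3$ with $h^0=\id$ that fixes the points outside $X_k$, maps each component of $X_k$ into itself, and ends in a map $h^1$ that is constant on each component of $X_l$. In particular, $h^1=\rho\circ\pi$ for a continuous map $\rho\colon Y\to\R^3$.
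\end{lemma}

\begin{proof}
For $H\in\cC(X_k)$, keep $\partial H$ fixed and contract each component of $X_l\cap H$ in $H$. By the homotopy extension property of polyhedral pairs, this extends to a homotopy $H\times[0,1]\to H$ starting at the identity.
\end{proof}

\begin{lemma}\label{lem:contract}
If $\cX$ is locally contractible and $Y$ has an adapted metric, then $\hat H'$ is contractible in $\hat H$ whenever $H'$ is a child of $H$.
\end{lemma}

\begin{proof}
Let $h_l^t$ and $\rho_l$ be the maps of Lemma \ref{lem:collapse} for the levels $l$ and $l+1$. Since $h_l^1$ is constant on the components of $X_{l+1}$, we have $h_l^1\circ\rho_{l+1}=\rho_l$. Thus $\pi\circ h_l^t\circ\rho_{l+1}$ is a homotopy from $\pi\circ\rho_{l+1}$ to $\pi\circ\rho_l$. It preserves $\hat K$ for each $K\in\cC(X_l)$ and fixes all other points, so it stays within $C\lambda^l$ of the identity.

Let $k$ be the level of $H$. Run the $l$th homotopy during the time interval $[2^{k-l-1},2^{k-l}]$, for $l\ge k$. The result is a homotopy from $\id_Y$ to $\pi\circ\rho_k$ that preserves $\hat H$. The map $\rho_k$ is constant on $\hat H'$.
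\end{proof}

\section{Semmes spaces}\label{sec:semmes}

In this section we construct the metric of Theorem \ref{thm:main} and verify its regularity. The obstruction in Sections \ref{sec:circ} and \ref{sec:nec} is independent of this section.

\subsection{Modular embeddings}

\begin{proposition}\label{prop:exist}
For every finite welding structure on $\cX$ and every $\lambda\in(0,1)$, there is a Semmes metric on $Y$ that is $\lambda$-adapted to this structure.
\end{proposition}

We use an explicit way of extending embeddings.

\begin{lemma}\label{lem:extend}
Let $M$ be a compact PL manifold, $q\colon\partial M\to V$ a PL embedding into a Euclidean space, and $w\in V$. If $W$ is a Euclidean space of large dimension, then $q$ extends to a PL embedding $M\to V\oplus W$ under which each interior point has nonzero $W$-component, and $V$-component $(1-s)q(b)+sw$ for some $b\in\partial M$ and $0<s\le1$.
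\end{lemma}

\begin{proof}
Triangulate $M$ so that $\partial M$ is a full subcomplex and $q$ is affine on its simplices. Send the interior vertices $v_i$ to $w+w_i$, where the $w_i\in W$ are linearly independent, and extend affinely. A point $(1-s)b+\sum s_iv_i$, where $s=\sum s_i$ and $b\in\partial M$, goes to $(1-s)q(b)+sw+\sum s_iw_i$. The image determines the $s_i$, and it determines $b$ when $s<1$.
\end{proof}

We always choose the same extension for the same boundary data.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
\emph{Step 1: A rigid structure.}
For each genus $g$ that occurs, fix a small cube-with-handles $T_g\subset\bB^3$. For each condenser $(A,B)$ and each $D\in\cC(B)$, fix a PL homeomorphism $q_D$ of $D$ onto the appropriate $T_g$. Choose $z_D\in\R^3\times\{1\}$ so that the sets $q_D(D)+z_D$, $D\in\cC(B)$, are disjoint and lie in $\bB^3\times\{1\}$.

For $H$ of positive level, let $D$ be the component of $B_{H^*}$ bounded by $\varphi_{H^*}(\partial H)$, and put
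\[
p_H=q_D\circ\varphi_{H^*}|\partial H\colon\partial H\to\partial T_g .
\]
At level $0$, take any PL homeomorphism $p_H\colon\partial H\to\partial T_g$. There are only finitely many maps $p_H\circ\varphi_H^{-1}$.

Re-embed $A_H$ by using $p_H\circ\varphi_H^{-1}$ on $\partial A_H$, the map $q_D+z_D$ on each $D\in\cC(B_H)$, and Lemma \ref{lem:extend} with $w=(0,0,0,\frac12)$ on the rest. The new weldings are the translations by the $z_D$, and the new structure is rigid. Its charts differ from the old ones by finitely many PL homeomorphisms. It therefore suffices to find an embedding that is $\lambda$-modular for the old charts and has quasiconvex image.

\emph{Step 2: The map $\theta$.}
In this proof we regard $\R^3$ as the root of the tree of handlebodies, at level $-1$. Fix $j\ge2$ with $\sum_{l\ge j-1}\lambda^l\le\frac12$. The tree has bounded degree, so it can be colored with finitely many colors in such a way that distinct vertices within distance $2j$ have distinct colors. For each color, add to $\R^3$ an orthogonal summand $\R e\oplus W$, where $e$ is a unit vector and $W$ has large dimension. Write $e_H$ and $W_H$ for those belonging to the color of $H$.

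Put $a_H=0$ at levels $-1$ and $0$, and let $\theta=\id$ on $\R^3\setminus\inter X_0$. For $H$ of level $k\ge1$, put
\[
a_H=a_{H^*}+\lambda^ke_H,\qquad\theta|\partial H=a_H+\lambda^kp_H .
\]
For every $H$ of level $k\ge0$, the map $\lambda^{-k}(\theta-a_H)\circ\varphi_H^{-1}$ is now defined on the boundary of $A_H\setminus\inter B_H$, and is one of finitely many PL embeddings. Extend it by Lemma \ref{lem:extend}, with $w=0$ and $W=W_H$. This defines $\theta$ on $\R^3\setminus X_\infty$, with the quasisimilarity property required of a modular embedding.

Summing over chains of blocks gives $|\theta-a_H|\le C\lambda^k$ on $H\setminus X_\infty$, so $\theta$ extends continuously to $Y$. In the same way, every point of $\theta(\hat H)$ is joined to $\theta(\partial H)$ by a path in $\theta(\hat H)$ of length at most $C\lambda^k$.

\emph{Step 3: Injectivity and quasiconvexity.}
Let $x\ne y$ in $Y$, and let $H$ be the deepest vertex of the tree with $x,y\in\hat H$. Let $k$ be its level and $R=H\setminus\inter X_{k+2}$.

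The map $\theta$ is injective on $R$. Indeed, the interiors of the blocks in $R$ are distinguished by their $W$-components, and the boundary surfaces of positive level by their vectors $a_K$, while $\theta=\id$ on the remaining part. Up to similarity, $\theta(R)$ is one of finitely many connected polyhedra. These are compact, except that for the root, which agrees with $\R^3$ outside a compact set. Hence the sets $\theta(R)$ are uniformly quasiconvex. This settles the case $x,y\in R$.

Otherwise we may assume that $x\in\hat H_2$, where $H_2$ is a child of a child $H_1$ of $H$. Then $y\notin\hat H_1$. On a block $K^\diff$ of level $l$, the component of $\theta-a_K$ in the span of the vectors $e$ is $\lambda^{l+1}\sum t_{K'}e_{K'}$, where $K'$ ranges over the children of $K$ and $0\le t_{K'}\le1$. Among the descendants of $H$ of level at most $k+j$, only $H_2$ has the color of $H_2$. Consequently the $e_{H_2}$-coordinate of $\theta-a_H$ is at least $\lambda^{k+2}$ at $x$, and at most $\sum_{l>k+j}\lambda^l\le\frac12\lambda^{k+2}$ at $y$. So
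\[
|\theta(x)-\theta(y)|\ge\tfrac12\lambda^{k+2}.
\]
Join $\theta(x)$ and $\theta(y)$ to $\theta(R)$ by paths of length at most $C\lambda^k$, and join the endpoints within $\theta(R)$. The total length is at most $C|\theta(x)-\theta(y)|$.

Thus $\theta$ is injective and has quasiconvex image. Being proper, it is an embedding.
\end{proof}

\subsection{Regularity}
A space is \emph{Ahlfors $Q$-regular} if it has a Borel measure giving every ball of radius $r$ a mass comparable to $r^Q$. It is \emph{linearly locally contractible} if every ball $B(x,r)$ contracts in $B(x,Cr)$. It is \emph{Loewner} if the $Q$-modulus of the paths joining two disjoint nondegenerate continua is bounded below by a positive function of their relative distance.

By Heinonen and Koskela \cite[Theorem 5.7]{HK}, \emph{a proper, quasiconvex, Ahlfors $Q$-regular space, $Q>1$, is Loewner if it satisfies the Poincar\'e inequality}
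\begin{equation}\label{eq:PI}
\inf_{a\in\R}\int_{B(x,r)}|u-a|\,d\mu\le Cr\int_{B(x,Cr)}g\,d\mu
\end{equation}
\emph{for all balls, all continuous functions $u$, and all upper gradients $g$ of $u$.}

\begin{proposition}\label{prop:reg}
Let $\cX$ be locally contractible with order of growth at most $\gamma$, and let $\lambda^3\gamma<1$. With the metric constructed above, $Y\times\R^m$ is linearly locally contractible, Ahlfors $(3+m)$-regular and Loewner for every $m\ge0$.
\end{proposition}

\begin{proof}
Ahlfors regularity and linear local contractibility pass from $Y$ to $Y\times\R^m$. So does \eqref{eq:PI}, by varying one factor at a time and using Fubini's theorem. The product is proper and quasiconvex. It therefore suffices to prove these three properties for $Y$.

To treat large balls, extend the sequence by the cubes $X_k=\lambda^k[-b,b]^3$, $k<0$, with $b$ large. The estimate \eqref{eq:growth} and Lemmas \ref{lem:metric} and \ref{lem:contract} remain valid. Let $\mu$ be the Hausdorff $3$-measure restricted to $Y\setminus\hat X_\infty$. For $H$ of level $k$, \eqref{eq:growth} gives
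\begin{equation}\label{eq:mass}
c\lambda^{3k}\le\mu(H^\diff)\le\mu(\hat H)\le C\lambda^{3k}\sum_{l\ge0}(\lambda^3\gamma)^l\le C\lambda^{3k}.
\end{equation}

Let $\Omega_H$ be the union of the blocks of $H$, its parent and its children. After scaling by $\lambda^{-k}$, it is isometric to one of finitely many compact connected PL $3$-manifolds, with $H^\diff$ in the interior. By Lemma \ref{lem:metric}(ii), it contains $N(H^\diff,c\lambda^k)$. So there is a small $c_0>0$ with the following property. If $x$ lies in a block of level $k$ and $r\le c_0\lambda^k$, then $B(x,r)$ lies in a uniformly bilipschitz image of a Euclidean ball of radius $Cr$ whose center goes to $x$. Call such balls \emph{small}. All three properties hold for small balls, as they do in $\R^3$.

Suppose that $B(x,r)$ is not small, and choose $k$ with $c_0\lambda^{k+1}<r\le c_0\lambda^k$. Then $x\in\hat X_{k+1}$, so Lemma \ref{lem:metric} gives $H$ of level $k$ with
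\[
B(x,r)\subset\hat H\subset\pi(H^*)\subset B(x,Cr).
\]
The ball contracts in $B(x,Cr)$ by Lemma \ref{lem:contract}, and its measure is at most $Cr^3$ by \eqref{eq:mass}. For the lower bound, fix a large integer $i$. Either $x$ lies in a block of level at most $k+i$, and then $B(x,c_0\lambda^{k+i})$ is small, or $B(x,r)$ contains $\hat K$ for some $K$ of level $k+i$. In both cases $\mu(B(x,r))\ge cr^3$.

Finally, let $u_K$ be the mean of $u$ over $K^\diff$. The Poincar\'e inequality on the finitely many model manifolds gives $\int_{\Omega_K}|u-u_K|\,d\mu\le C\lambda^l\int_{\Omega_K}g\,d\mu$ for $K$ of level $l$. Telescoping along the tree and using \eqref{eq:mass}, we obtain
\begin{align*}
\int_{\hat H}|u-u_H|\,d\mu
&\le\sum_{K\subset H}\int_{K^\diff}|u-u_K|\,d\mu+\sum_{K\subsetneq H}\mu(\hat K)\,|u_K-u_{K^*}|\\
&\le C\sum_{K\subset H}\int_{\Omega_K}|u-u_K|\,d\mu
\le C\lambda^k\int_{\pi(H^*)}g\,d\mu ,
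\end{align*}
since the sets $\Omega_K$ have bounded overlap. This proves \eqref{eq:PI}.
\end{proof}

\section{Circulation}\label{sec:circ}

We need longitudes that can be translated, and a way to bound circulation by disks in $Y$.

For each condenser in use, select one block $M\subset\R^3$ having that condenser, and call it a \emph{model}. Composing two charts gives, for every $H$, a PL homeomorphism $\psi_H\colon M_H\to H^\diff$ from its model. In an adapted metric these maps are $(\lambda^k,C)$-quasisimilarities.

Let $S$ be the outer boundary surface of a model $M$. Fix a PL collar $S\times[0,1]\subset M$ of $S=S\times\{0\}$, with $S\times\{1\}\subset\inter M$. For $H$ with this model, put
\[
H^-=H\setminus\psi_H(S\times[0,1)).
\]
This is a deformation retract of $H$. Fix also a connected PL graph $\Gamma\subset S\times\{1\}$ whose complement in that surface is an open disk. We write $\Gamma_H$ for the graph in $M_H$.

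\begin{lemma}\label{lem:long}
There is $\varepsilon>0$ such that, for every $H$ and every $t\in\R^3$ with $|t|\le\varepsilon$, the graph $\Gamma_H+t$ lies in $\inter M_H$ and $\psi_H(\Gamma_H+t)$ is a longitude of $H$.
\end{lemma}

\begin{proof}
Let $\sigma=\psi_H(\Gamma_H)$. The set $\partial H^-\setminus\sigma$ is homeomorphic to $\R^2$ and closed in $H^-\setminus\sigma$. By Tietze's theorem it is a retract of $H^-\setminus\sigma$. Following this retraction by the projection of the collar, we retract $H\setminus\sigma$ onto $\partial H$. Hence no meridian is contractible in $H\setminus\sigma$, and $\sigma$ is a longitude.

For each model, take a Lipschitz function $\chi$ with compact support in $\inter M$ and with $\chi=1$ on $\Gamma$. For small $t$, the map $x\mapsto x+\chi(x)t$ is a homeomorphism of $M$ that fixes $\partial M$ and takes $\Gamma$ to $\Gamma+t$. It induces a homeomorphism of $H$ fixing $\partial H$. So $\psi_H(\Gamma_H+t)$ also meets every disk bounded by a meridian.
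\end{proof}

\begin{lemma}\label{lem:lift}
Let $\cX$ be cell-like, $\alpha$ a meridian of $H\in\cC(X_k)$, and $k'>k$. Let $\sigma$ be a longitude of $X_{k'}\cap H$ disjoint from $X_{k'+1}$. If $\zeta$ is a disk in $\hat H$ whose boundary loop is homotopic to $\alpha$ in $H\setminus X_{k+1}$, then
\[
\wind(X_{k'}\cap H,\alpha,H)\le\#\zeta^{-1}(\sigma).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:collapse} gives a map $\rho\colon Y\to\R^3$ that is the identity outside $\hat X_{k'+1}$ and sends $\hat K$ into $K$ for each $K\in\cC(X_{k'+1})$. Then $\rho\circ\zeta$ is a disk in $H$ with the same boundary loop as $\zeta$, and $(\rho\circ\zeta)^{-1}(\sigma)=\zeta^{-1}(\sigma)$. Attach to it the given homotopy, which misses $\sigma$.
\end{proof}

\section{A necessary condition for quasisymmetric parametrization}\label{sec:nec}

The following estimate is the core of the article.

\begin{theorem}\label{thm:count}
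Let $\cX$ be a cell-like sequence of finite type, give $Y$ a $\lambda$-adapted metric, and let $n=3+m$. Suppose that $f\colon Y\times\R^m\to\R^n$ is an $\eta$-quasisymmetric homeomorphism, and fix a meridian $\alpha_0$. Then
\[
\wind(X_{k'}\cap H,\alpha,H)\le C\Big(\lambda^{-m(k'-k)}\,\#\cC(X_{k'}\cap H)\Big)^{2/n}
\]
whenever $H\in\cC(X_k)$, $k'>k$, and $\alpha$ is a meridian of $H$ related to $\alpha_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Normalization.}
The handlebodies $H$ in question share one model, and there is one loop $a\colon\bS^1\to S$ such that each $\alpha$ is homotopic to $\psi_H\circ a$ in $\partial H$. The loop $\beta_H(z)=\psi_H(a(z),1)$ lies on $\partial H^-$. It is homotopic to $\alpha$ in $H\setminus X_{k+1}$, and so it bounds a disk in $H^-$. Since $\dist(\partial H^-,\partial H^\diff)\ge c\lambda^k$, Lemma \ref{lem:metric}(ii) gives
\begin{equation}\label{eq:sep}
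\dist(\pi(H^-),Y\setminus\hat H)\ge c\lambda^k,\qquad\dist(\beta_H(\bS^1),\hat X_{k+1})\ge c\lambda^k .
\end{equation}

Let $f_H$ be $f$ followed by a similarity, chosen so that
\[
Z_H=f_H(\pi(H^-)\times\{0\})
\]
has diameter $1$ and contains the origin. Let $b_H=f_H(\beta_H,0)$. This loop bounds a disk in $Z_H$. The diameter of $\pi(H^-)$ is comparable to $\lambda^k$. So for $x\in\pi(H^-)\times\{0\}$ and any $y\ne x$, quasisymmetry gives
\begin{equation}\label{eq:qs}
\frac1{2\eta(C\lambda^k/|x-y|)}\le|f_H(x)-f_H(y)|\le\eta\big(C|x-y|/\lambda^k\big).
\end{equation}
Put $I=[-\lambda^k,\lambda^k]^m$. By \eqref{eq:sep}, \eqref{eq:qs} and the surjectivity of $f$, there is $\delta\in(0,1)$, independent of $H$, such that
\begin{enumerate}
\item[(a)] $N(Z_H,3\delta)\subset f_H(\hat H\times I)$;
\item[(b)] $N(b_H(\bS^1),3\delta)$ is disjoint from $f_H(\hat X_{k+1}\times\R^m)$;
\item[(c)] $f_H(\hat H\times2I)\subset B(0,C)$.
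\end{enumerate}
Moreover, the loops $b_H$ are equicontinuous by \eqref{eq:qs}.

\emph{Step 2: Finitely many disks suffice.}
The sets $Z_H$ form a totally bounded family in the Hausdorff metric. By the Arzel\`a--Ascoli theorem, the loops $b_H$ form a totally bounded family in the uniform metric. So we may select finitely many of the pairs $(Z_H,b_H)$ in such a way that every pair is within distance less than $\delta$ of a selected one, in both metrics.

For each selected pair, take a disk in $Z_H$ bounded by $b_H$. Approximate it within $\delta$ by a map $\xi$ that is affine and injective on each triangle of a triangulation of $\bB^2$, where we regard $\bB^2$ as a polygon. Thus for \emph{every} $H$ there is a polyhedral disk $\xi$ with at most $C$ triangles such that
\[
\xi(\bB^2)\subset N(Z_H,2\delta),\qquad|\xi-b_H|<2\delta\ \text{ on }\bS^1 .
\]
From now on fix $H$, $\alpha$, $k'$ and this disk $\xi$. The letter $\tau$ will range over the images of its triangles, one for each triangle.

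\emph{Step 3: Every pair of translates has many intersections.}
Let $J$ range over $\cC(X_{k'}\cap H)$. For $t\in\R^3$ with $|t|\le\varepsilon$, Lemma \ref{lem:long} shows that
\[
\sigma_t=\bigcup_J\psi_J(\Gamma_J+t)
\]
is a longitude of $X_{k'}\cap H$ disjoint from $X_{k'+1}$.

Let $v\in\R^n$ with $|v|<\delta$. By (a), the disk $f_H^{-1}\circ(\xi+v)$ lies in $\hat H\times I$. Let $\zeta$ be its projection to $\hat H$. The straight-line homotopy from $(\xi+v)|\bS^1$ to $b_H$ stays within $3\delta$ of $b_H$. By (a) and (b), it pulls back and projects to a homotopy from $\zeta|\bS^1$ to $\beta_H$ in $H\setminus X_{k+1}$. So Lemma \ref{lem:lift} applies, and
\begin{equation}\label{eq:hits}
\wind(X_{k'}\cap H,\alpha,H)\le\sum_\tau\#\big((\tau+v)\cap f_H(\sigma_t\times I)\big).
\end{equation}

\emph{Step 4: On average there are few intersections.}
Let $\nu=\#\cC(X_{k'}\cap H)$ and $\ell=\lambda^{k-k'}$. The maps
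\[
F_J\colon M_J\times\R^m\to\R^n,\qquad F_J(x,y)=f_H(\psi_J(x),\lambda^{k'}y),
\]
are uniformly quasisymmetric embeddings, and are open on $\inter M_J\times\R^m$. The set $f_H(\sigma_t\times I)$ is the union of the sets $F_J((\Gamma_J+t)\times[-\ell,\ell]^m)$.

For small $s>0$, consider the pairs $q=(J,Q)$ in which $Q$ is a closed cube of the grid $s\Z^n$ meeting $(\Gamma_J+t)\times[-\ell,\ell]^m$ for some $|t|\le\varepsilon$. There are at most $C\nu\ell^ms^{-n}$ such pairs, and each $Q$ lies in $\inter M_J\times[-2\ell,2\ell]^m$. Let $d_q=\diam F_J(Q)$. By quasisymmetry, $F_J(\partial Q)$ is at distance at least $cd_q$ from the image of the center of $Q$. Hence $F_J(\inter Q)$ contains a ball of radius $cd_q$. These balls are pairwise disjoint, so (c) gives
\begin{equation}\label{eq:pack}
\sum_qd_q^{\,n}\le C .
\end{equation}

Let $P_s(t,v)$ be the number of pairs $(q,\tau)$ for which
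\[
Q\cap\big((\Gamma_J+t)\times\R^m\big)\ne\emptyset\qquad\text{and}\qquad F_J(Q)\cap(\tau+v)\ne\emptyset .
\]
Both are closed conditions. The first confines $t$ to the $Cs$-neighborhood of a bounded number of segments of bounded length in $\R^3$, a set of volume at most $Cs^2$. The second confines $v$ to the closed $d_q$-neighborhood of a $2$-plane. That neighborhood meets $\{|v|<\delta\}$ in a set of volume at most $Cd_q^{\,n-2}$. By H\"older's inequality and \eqref{eq:pack},
\[
\int_{|t|\le\varepsilon}\int_{|v|<\delta}P_s\,dv\,dt
\le Cs^2\sum_qd_q^{\,n-2}
\le Cs^2\big(\nu\ell^ms^{-n}\big)^{2/n}
=C(\nu\ell^m)^{2/n}.
\]

For fixed $t$, $v$ and $\tau$, any finitely many distinct points of $(\tau+v)\cap f_H(\sigma_t\times I)$ come from distinct pairs $q$ once $s$ is small. So $\liminf_{s\to0}P_s(t,v)$ is at least the right side of \eqref{eq:hits}. Fatou's lemma, along a sequence $s\to0$, now gives
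\[
\varepsilon^3\delta^n\,\wind(X_{k'}\cap H,\alpha,H)\le C(\nu\ell^m)^{2/n}.
\]
Since $\varepsilon$ and $\delta$ do not depend on $H$ or $k'$, the theorem follows.
\end{proof}

Under the hypotheses of Theorem \ref{thm:count}, the bounds \eqref{eq:growth} and \eqref{eq:circ} give
\[
c\,\omega^{k'-k}\le C(\lambda^{-m}\gamma)^{2(k'-k)/n}
\]
for arbitrarily large $k'-k$. Taking roots yields \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\omega$ is finite. Since $\omega^3>\gamma^2\ge1$, there is $\lambda$ with $\omega^{-1/2}<\lambda<\gamma^{-1/3}\le1$. Give $Y$ the Semmes metric of Proposition \ref{prop:exist}. By Proposition \ref{prop:reg}, each $Y\times\R^m$ is linearly locally contractible, Ahlfors $(3+m)$-regular and Loewner. On the other hand,
\[
\lambda^m\omega^{\frac{3+m}2}=(\lambda\omega^{1/2})^m\,\omega^{3/2}>\gamma
\]
for all $m\ge0$. So \eqref{eq:main} fails, and $Y\times\R^m$ is not quasisymmetrically equivalent to $\R^{3+m}$.
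\end{proof}

\section{Decomposition spaces as manifold factors}\label{sec:cell}

Theorem \ref{thm:general} has no contractibility hypothesis. The following lemma supplies the one used above.

\begin{lemma}\label{lem:cell}
If $Y\times\R^m$ is homeomorphic to $\R^n$, $n=3+m$, then $\cX$ is cell-like.
\end{lemma}

\begin{proof}
As a retract of $\R^n$, the space $Y$ is locally contractible. Fix $k$ and put $U=\pi(\inter X_k)$. By compactness of $\hat X_\infty$, there is $l>k$ such that $\hat H$ contracts in $U$ for every $H\in\cC(X_l)$. Fix such an $H$, and let $K\in\cC(X_k)$ contain it. Every loop in $H$ is homotopic in $H$ to a loop $\beta$ on $\partial H$, and $\beta$ contracts in $U$.

The set $\hat X_\infty\times\R^m$ is closed and has dimension $n-3$ in the orientable $n$-manifold $U\times\R^m$. By Alexander duality,
\[
H_2(U,U\setminus\hat X_\infty)\cong\check H_c^{\,n-2}(\hat X_\infty\times\R^m)=0 .
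\]
So $\beta$ is null-homologous in $U\setminus\hat X_\infty\subset X_k$. Thus the image of $\pi_1(H)$ lies in the commutator subgroup of $\pi_1(K)$. Iterating this conclusion, we find for each $i$ a level $l_i>k$ such that all loops in $X_{l_i}\cap K$ represent elements of the $i$th derived subgroup of $\pi_1(K)$.

The loop $\beta$ contracts in $\hat K$. It therefore contracts in the further quotient in which each component of $X_{l_i}\cap K$ is collapsed to a point. By van Kampen's theorem, $\beta$ lies in the normal subgroup generated by the loops in $X_{l_i}\cap K$, and hence in the $i$th derived subgroup. This holds for every $i$, and the derived series of the free group $\pi_1(K)$ has trivial intersection. So $\beta$ contracts in $K$. Since $H$ has the homotopy type of a graph, $H$ is contractible in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
A Semmes metric is adapted to its welding structure, and $\cX$ is cell-like by Lemma \ref{lem:cell}. So Theorem \ref{thm:count} applies and gives \eqref{eq:main}.
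\end{proof}

\end{document}
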